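\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NO}{\mathcal{NO}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\girth}{\operatorname{girth}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Groupoid $C^*$-algebras and the coboundary condition]{Embedding groupoid $C^*$-algebras in crossed products that satisfy the coboundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

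\begin{abstract}
We show that the reduced $C^*$-algebra of every second-countable Hausdorff \'etale groupoid embeds in the reduced crossed product of a free action of a finitely generated group on the Cantor set, and that the action can be chosen to satisfy the coboundary condition. So this condition, which characterises stable finiteness for minimal actions, places no restriction on the subalgebras of a reduced crossed product. In particular, there is a completely non-paradoxical free action whose reduced crossed product contains every separable exact $C^*$-algebra. We also show that stable finiteness of the Cuntz--Nica--Pimsner algebra of a rank-three product system over a totally disconnected space is not determined by its generating bimodules.
\end{abstract}

\maketitle

\section{Introduction}

This paper contains two results about the coboundary condition as a test for stable finiteness. The first and main one is an embedding theorem. We prove that a separable $C^*$-algebra embeds in the reduced $C^*$-algebra of a second-countable Hausdorff \'etale groupoid if and only if it embeds in $C(X)\rtimes_r\Gamma$ for a free action of a finitely generated group $\Gamma$ on the Cantor set $X$ that satisfies the coboundary condition. Thus restricting from groupoids to free group actions loses no subalgebras, and neither does forbidding all paradoxical decompositions. The second result concerns commuting Hilbert bimodules. We exhibit three bimodules over a commutative AF algebra that satisfy the matrix condition, and that generate either an AF-embeddable algebra or one that is not stably finite, according to how they are made to commute.

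The coboundary condition goes back to Pimsner \cite{Pimsner} and Brown \cite{Brown}, who showed that for a homeomorphism of the Cantor set it is equivalent both to stable finiteness and to AF-embeddability of the crossed product. It is always necessary for stable finiteness, because a paradoxical decomposition produces an infinite projection; see \cite[Proposition~4.6]{KN}, \cite[Proposition~4.5]{Rainone17} and \cite[\S3]{RS}. It is sufficient for actions of free groups \cite{Rainone14}, for cofinal higher-rank graphs \cite{CaHS}, and for all minimal ample groupoids (\cite[Corollary~6.6]{RS}; see also \cite{BL}). An Huef, Ng and Sims \cite{aHNS} went beyond the minimal case for two commuting local homeomorphisms. They identified the coboundary condition with a matrix condition on the associated pair of bimodules. They then proved that this condition, together with a positivity hypothesis, lets stable finiteness pass from a dynamical ideal and its quotient to the whole algebra \cite[Proposition~7.2 and Theorem~7.5]{aHNS}.

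Each of these converses uses minimality or special features of the acting group. One might hope that in general the coboundary condition still has some effect on the reduced $C^*$-algebra, for example that it rules out properly infinite projections. Our embedding theorem shows that it does not imply any property that passes to subalgebras, apart from those shared by all \'etale groupoid $C^*$-algebras. Our second result shows that the bimodule form of the theorem of an Huef, Ng and Sims fails in rank three.

The idea behind the embedding is as follows. Given an algebra of operators on $\ell^2(\{1,2,\dots\})$, we replace the $n$th basis vector by the constant function on a large finite expander. The projection onto the span of these functions is a ghost of the kind used by Higson, Lafforgue and Skandalis \cite{HLS}. We join the expanders by matchings so that the given algebra reappears in the corner cut out by the ghost. Although the operators may satisfy short relations, the resulting graph has only long cycles near infinity, so it can be placed in a group by the methods of Gromov \cite{Gromov} and Osajda \cite{Osajda}. Finally we put signs on the edges, as in the work of Bilu--Linial \cite{BiluLinial} and Marcus--Spielman--Srivastava \cite{MSS}. A suitable choice of signs destroys the ghost, but near infinity no locally constant function can detect this on average. That is what forces the coboundary condition.

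In \S\ref{sec:graph} we construct the graph and the group, deferring the technical proofs to the appendix. In \S\ref{sec:ghost} we build a subshift over the group and find the given algebra in a corner of its crossed product. In \S\ref{sec:coboundary} we verify the coboundary condition. We deduce the main result, Theorem~\ref{thm:main}, in \S\ref{sec:groupoids}. In \S\ref{sec:application} we draw the consequences for stable finiteness and give the rank-three example (Theorem~\ref{thm:rank3}).

Our results are on the negative side of the problem. The groups that we construct contain expanders, and so are not exact. We prove nothing here about actions of exact groups or about untwisted Deaconu--Renault groupoids, and we do not address whether stably finite nuclear $C^*$-algebras are quasidiagonal.

\section{Preliminaries}

\subsection{Crossed products and the coboundary condition}\label{ssec:crossed}

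Let a countable group $\Gamma$ act on a compact metrisable totally disconnected space $X$. We write $(\gamma\cdot f)(x)=f(\gamma^{-1}x)$, and we write $u_\gamma$ for the canonical unitaries in $C(X)\rtimes_r\Gamma$. For $x\in X$, the regular representation $\rho_x$ on $\ell^2(\Gamma)$ is given by
\[
(\rho_x(f)\xi)(\gamma)=f(\gamma^{-1}x)\xi(\gamma)\quad\text{and}\quad(\rho_x(u_s)\xi)(\gamma)=\xi(\gamma s).
\]
The canonical expectation onto $C(X)$ is faithful. Hence $\bigoplus_{x\in D}\rho_x$ is faithful whenever $\Gamma D$ is dense in $X$.

The \emph{coboundary subgroup} $H_\Gamma$ of $C(X,\Z)$ is generated by the functions $h-\gamma\cdot h$ with $h\in C(X,\Z)$ and $\gamma\in\Gamma$. Equivalently, it is generated by the functions $1_{s(E)}-1_{r(E)}$ for compact open bisections $E$ of the transformation groupoid. The \emph{coboundary condition} \cite[Definition~6.4]{RS} is
\begin{equation}\label{C}\tag{C}
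H_\Gamma\cap C(X,\N)=\{0\}.
\end{equation}
A nonempty clopen set $U$ is \emph{$(k,l)$-paradoxical}, where $k>l>0$, if there are compact open bisections $E_i$ such that $k1_U\le\sum_i1_{s(E_i)}$ and $\sum_i1_{r(E_i)}\le l1_U$. In that case $\sum_i(1_{s(E_i)}-1_{r(E_i)})\ge 1_U$. So an action that satisfies \eqref{C} has no such sets; that is, it is \emph{completely non-paradoxical}.

\subsection{Graphs and expanders}

Each edge $e$ of a graph has an initial vertex $e_-$ and a terminal vertex $e_+$. Paths may traverse edges in either direction, but never backtrack. A \emph{cycle} is a closed path of positive length, and the \emph{girth} is the length of a shortest cycle.

For a prime $p$ and $k\ge1$, let $Y_k\coloneqq\SL_2(\Z/p^k\Z)$. Then $|Y_{k+1}|=p^3|Y_k|$. Given $a,b\in\SL_2(\Z)$, let $M_k$ be the operator on $\ell^2(Y_k)$ that averages the left translations by $a^{\pm1}$ and $b^{\pm1}$. A nonabelian free subgroup of $\SL_2(\Z)$ is Zariski dense in $\SL_2$, so the following is a special case of \cite[Theorem~1]{BV}.

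\begin{theorem}[Bourgain--Varj\'u]\label{thm:BV}
Suppose that $a,b\in\SL_2(\Z)$ freely generate a free group. Then there are a prime $p$ and $\delta>0$ such that, for all $k$, the elements $a,b$ generate $Y_k$ and $M_k$ has spectrum in $[-1,1-\delta]\cup\{1\}$.
\end{theorem}

In this situation the $1$-eigenspace of $M_k$ consists of the constant functions. Since expanders have logarithmic diameter, there is also $C_1\ge1$ such that the Cayley graph of $Y_k$ has diameter at most $C_1k$ for all $k$.

\begin{theorem}[Marcus--Spielman--Srivastava {\cite[\S5]{MSS}}]\label{thm:MSS}
The edges of a finite simple $d$-regular graph can be given signs $\pm1$ so that every eigenvalue of the signed adjacency matrix is at most $2\sqrt{d-1}$.
\end{theorem}

\subsection{Small cancellation}

Let $\Sigma$ be a finite set with a fixed-point-free involution $s\mapsto\bar s$. A \emph{labelling} of a graph assigns an element of $\Sigma$ to each edge traversed in each direction, in such a way that reversing the direction applies the involution. It is \emph{reduced} if the different ways of leaving any given vertex have different labels.

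\begin{theorem}[Osajda {\cite[Theorem~2.7]{Osajda}}]\label{thm:Osajda}
Let $0<\lambda\le1/6$. Let $(\Theta_j)_j$ be a sequence of disjoint finite connected graphs of uniformly bounded degree. Suppose that $\sup_j\diam\Theta_j/\girth\Theta_j<\infty$, and that $1<\lfloor\lambda\girth\Theta_j\rfloor<\lfloor\lambda\girth\Theta_{j+1}\rfloor$ for all $j$. Then $\bigsqcup_i\Theta_i$ has a reduced labelling by a finite set such that no path in $\Theta_j$ of length at least $\lambda\girth\Theta_j$ has the same label as any other path in $\bigsqcup_i\Theta_i$.
\end{theorem}

The next result is part of \cite[Lemma~2.15]{GS}. The graph is allowed to be infinite.

\begin{theorem}[Gruber--Sisto]\label{thm:GS}
Let $\Theta$ be a connected graph with a reduced labelling by $\Sigma$. Suppose that whenever a path $q$ is a subpath of a simple cycle of length at most $6|q|$, no other path has the same label as $q$. Let $\Gamma$ be the group generated by $\Sigma$ subject to the relations $s\bar s=1$ and the labels of the cycles of $\Theta$. Fix a vertex $v_0$. Then the map that sends a vertex $v$ to the label of a path from $v_0$ to $v$, regarded as an element of $\Gamma$, is injective.
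\end{theorem}

\section{The graph of expanders associated to two partial bijections}\label{sec:graph}

A partial bijection $\varphi$ of a set $J$ determines a partial isometry on $\ell^2(J)$ that sends $\delta_j$ to $\delta_{\varphi(j)}$ if $\varphi(j)$ is defined, and to $0$ otherwise. We call such an operator a \emph{partial permutation}.

\begin{notation}
We write $\Z_+=\{1,2,\dots\}$ and $\ell(n)=\lfloor\log_8n\rfloor$. A partial bijection $\varphi$ of $\Z_+$ is \emph{graded} if $|\ell(\varphi(n))-\ell(n)|\le1$ for every $n$ in its domain. The symbols $\varphi_1,\varphi_2$ always denote graded partial bijections of $\Z_+$, and $v_1,v_2$ denote the corresponding partial permutations.
\end{notation}

\begin{lemma}\label{lem:two}
Let $B$ be a $C^*$-algebra generated by countably many partial permutations of a countable set. Then there are graded partial bijections $\varphi_1,\varphi_2$ such that $B$ embeds in $C^*(v_1,v_2)$.
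\end{lemma}

We prove Lemma~\ref{lem:two} in Appendix~\ref{sec:appendix}.

Fix $\varphi_1$ and $\varphi_2$. To keep diameters small we use three more graded partial bijections. Let $\varphi_3(n)=8n$. For $r\ge0$ and $0\le i<7\cdot8^r$, let
\[
\varphi_4(8^r+i)=8^r+2i+1\quad\text{and}\quad\varphi_5(8^r+i)=8^r+2i+2,
\]
each defined when the right-hand side is less than $8^{r+1}$. Thus $\varphi_4$ and $\varphi_5$ make $\ell^{-1}(r)$ into a binary tree with root $8^r$ and depth less than $3r+3$.

Choose $a,b,t_1,\dots,t_5\in\SL_2(\Z)$ that freely generate a free group of rank seven; we call them \emph{letters}. Let $p$ and $\delta$ be as in Theorem~\ref{thm:BV}, and shrink $\delta$ so that $\delta\le1-\sqrt3/2$. Choose set-theoretic sections $s_k\colon Y_k\to Y_{k+1}$ of the reduction maps. For $|k-k'|\le1$, define a partial bijection $m_{k,k'}$ from $Y_k$ to $Y_{k'}$ by
\[
m_{k,k}=\operatorname{id},\qquad m_{k,k+1}=s_k\qquad\text{and}\qquad m_{k+1,k}=s_k^{-1}.
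\]
Its domain has $\min(|Y_k|,|Y_{k'}|)$ elements, and $m_{k,k'}(y)\equiv y$ modulo $p^{\min(k,k')}$.

Fix an integer $k_0\ge1$, and put $k(n)=k_0+\ell(n)$. The graph $\Theta$ has vertex set
\[
V=\bigsqcup_{n\in\Z_+}V_n,\qquad\text{where }V_n=\{n\}\times Y_{k(n)}.
\]
We call $V_n$ a \emph{fibre}, and say that its vertices have \emph{height} $k(n)$. There are finitely many vertices of each height. The edges are as follows.
\begin{itemize}
\item For each vertex $(n,y)$ there is an $a$-edge to $(n,ay)$ and a $b$-edge to $(n,by)$.
\item If $\varphi_i(n)=n'$ and $y$ is in the domain of $m_{k(n),k(n')}$, then there is a $t_i$-edge from $(n,y)$ to $(n',t_i\,m_{k(n),k(n')}(y))$.
\end{itemize}
For each letter, each vertex emits at most one edge and receives at most one edge with that letter. So $\Theta$ has degree at most $14$. Heights change by at most one along an edge.

We need two facts about $\Theta$, and prove both in Appendix~\ref{sec:appendix}.

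\begin{lemma}\label{lem:girth}
There is $c\in(0,1]$, independent of $k_0$, such that every cycle in $\Theta$ through a vertex of height $k$ has length at least $ck$.
\end{lemma}

\begin{proposition}\label{prop:group}
If $k_0$ is sufficiently large, then there are a finitely generated group $\Gamma$, a finite set $S\subset\Gamma$ and an injection $\iota\colon V\to\Gamma$ such that $\iota(v)^{-1}\iota(v')\in S$ whenever $v$ and $v'$ are adjacent.
\end{proposition}

\begin{notation}\label{not:fixed}
From now on we fix such a $k_0$ with $ck_0>2$, so that $\Theta$ is a simple graph, and we identify $V$ with $\iota(V)\subset\Gamma$. In particular, $\Gamma$ is infinite. The $a$-edges and $b$-edges make each fibre a $4$-regular graph. We fix a function $\sigma$ from the edges of $\Theta$ to $\{\pm1\}$ that restricts on each of these graphs to a signing as in Theorem~\ref{thm:MSS}.
\end{notation}

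\section{Ghost corners in reduced crossed products}\label{sec:ghost}

In this section we construct a subshift $X_0$ over $\Gamma$ whose reduced crossed product contains $C^*(v_1,v_2)$. The edges with letters $t_3,t_4,t_5$ were needed only for Proposition~\ref{prop:group}. So we put $L=\{a,b,t_1,t_2\}$, and write $E$ for the set of edges with letters in $L$. The \emph{weight} $w(e)$ of $e\in E$ is $1$ if its endpoints have the same height, and $p^{3/2}$ otherwise.

For $g\in\{\pm1\}^V$ and $N\in\N$, define functions $\varepsilon_g,\varepsilon_{g,N}\colon E\to\{0,\pm1\}$ by
\begin{align*}
\varepsilon_g(e)&=g(e_-)g(e_+),\\
\varepsilon_{g,N}(e)&=\begin{cases}\sigma(e)g(e_-)g(e_+)&\text{if $e_-$ and $e_+$ have height at most $N$,}\\0&\text{otherwise.}\end{cases}
\end{align*}
We call the $\varepsilon_g$ \emph{balanced models} and the $\varepsilon_{g,N}$ \emph{frustrated models}.

For a model $\varepsilon$ and a letter $r\in L$, let $A_r^\varepsilon$ be the operator on $\ell^2(\Gamma)$ with matrix entries
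\[
A_r^\varepsilon(e_+,e_-)=w(e)\varepsilon(e)\quad\text{for each $r$-edge $e$,}
\]
and all other entries zero. Let $\mathcal A$ be the finite set $\{0,\pm1,\pm p^{3/2}\}^{L\times S}$, and define $x_\varepsilon\in\mathcal A^\Gamma$ by
\begin{equation}\label{eq:config}
x_\varepsilon(\gamma)_{r,s}=A_r^\varepsilon(\gamma,\gamma s).
\end{equation}
Observe that $x_\varepsilon(\gamma)$ depends only on the values of $\varepsilon$ at edges $e$ with $e_+=\gamma$. The group $\Gamma$ acts on $\mathcal A^\Gamma$ by $(\gamma x)(\beta)=x(\gamma^{-1}\beta)$. Let $X_0$ be the closure of the union of the orbits of the points $x_\varepsilon$, as $\varepsilon$ ranges over all models of both kinds. We write $\rho_\varepsilon$ for $\rho_{x_\varepsilon}$. By \S\ref{ssec:crossed}, $\bigoplus_\varepsilon\rho_\varepsilon$ is a faithful representation of $C(X_0)\rtimes_r\Gamma$.

\begin{theorem}\label{thm:corner}
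There are a projection $P\in C(X_0)\rtimes_r\Gamma$ and an injective homomorphism from $C^*(v_1,v_2)$ to $P(C(X_0)\rtimes_r\Gamma)P$.
\end{theorem}

To prove the theorem we first realise the operators $A_r^\varepsilon$ in the crossed product. For $r\in L$ and $s\in S$, define $c_{r,s}\in C(X_0)$ by $c_{r,s}(x)=x(1)_{r,s}$, and put
\[
T_r=\sum_{s\in S}c_{r,s}u_s.
\]
We have $c_{r,s}(\gamma^{-1}x)=x(\gamma)_{r,s}$. By Proposition~\ref{prop:group}, $A_r^\varepsilon(\gamma,\gamma')=0$ unless $\gamma'\in\gamma S$. So \eqref{eq:config} gives
\begin{equation}\label{eq:T}
\rho_\varepsilon(T_r)=A_r^\varepsilon\quad\text{for every model $\varepsilon$.}
\end{equation}
For $g\in\{\pm1\}^V$, let $D_g$ be the unitary of multiplication by $g$, extended by $1$ off $V$. Let $\xi_n=|V_n|^{-1/2}1_{V_n}$, and define an isometry $U_g\colon\ell^2(\Z_+)\to\ell^2(\Gamma)$ by $U_g\delta_n=D_g\xi_n$.

\begin{lemma}\label{lem:P}
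There is a projection $P\in C(X_0)\rtimes_r\Gamma$ such that $\rho_{\varepsilon_g}(P)=U_gU_g^*$ and $\rho_{\varepsilon_{g,N}}(P)=0$ for all $g$ and $N$.
\end{lemma}

\begin{proof}
Let $H=\frac14(T_a+T_a^*+T_b+T_b^*)$. The $a$-edges and $b$-edges have weight $1$ and stay inside fibres. So \eqref{eq:T} gives
\[
D_g\rho_{\varepsilon_g}(H)D_g=\Big(\bigoplus_nM_{k(n)}\Big)\oplus0.
\]
By Theorem~\ref{thm:BV}, this operator has spectrum in $[-1,1-\delta]\cup\{1\}$, and its $1$-eigenspace is the closed span of the $\xi_n$.

Similarly, $D_g\rho_{\varepsilon_{g,N}}(H)D_g$ is the direct sum of $0$ and of one quarter of the signed adjacency matrices of the fibres of height at most $N$. By the choice of $\sigma$, its spectrum lies in $[-1,\sqrt3/2]\subset[-1,1-\delta]$.

Since $\bigoplus_\varepsilon\rho_\varepsilon$ is faithful, $H$ has spectrum in $[-1,1-\delta]\cup\{1\}$. So its spectral projection $P$ for $\{1\}$ belongs to $C^*(H)$, and has the required images.
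\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
Fix $i\in\{1,2\}$ and $g\in\{\pm1\}^V$. The signs cancel in the following inner product, leaving
\[
\big\langle A_{t_i}^{\varepsilon_g}D_g\xi_n,\,D_g\xi_{n'}\big\rangle=\frac{1}{\sqrt{|V_n||V_{n'}|}}\sum_ew(e),
\]
where the sum is over the $t_i$-edges from $V_n$ to $V_{n'}$. There are no such edges unless $n'=\varphi_i(n)$, and then there are $\min(|V_n|,|V_{n'}|)$ of them. If the two fibres have the same height, they have the same size and $w(e)=1$. Otherwise their sizes have ratio $p^3$ and $w(e)=p^{3/2}$. In both cases the right-hand side is $1$. Hence $U_g^*\rho_{\varepsilon_g}(T_{t_i})U_g=v_i$.

Put $W_i=PT_{t_i}P$. By Lemma~\ref{lem:P},
\[
\rho_{\varepsilon_g}(W_i)=U_gv_iU_g^*\quad\text{and}\quad\rho_{\varepsilon_{g,N}}(W_i)=0
\]
for all $g$ and $N$. So $\|F(W_1,W_2)\|=\|F(v_1,v_2)\|$ for every noncommutative $*$-polynomial $F$ without constant term. Thus $v_i\mapsto W_i$ extends to an injective homomorphism.
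\end{proof}

\section{The coboundary condition for the subshift}\label{sec:coboundary}

The frustrated models contributed nothing to the corner in \S\ref{sec:ghost}. Their purpose is to make the next theorem true. We allow real coefficients because we will later integrate against a measure.

\begin{theorem}\label{thm:coboundary}
Let $h_1,\dots,h_m\colon X_0\to\R$ be locally constant, let $\gamma_1,\dots,\gamma_m\in\Gamma$, and put $f=\sum_i(h_i-\gamma_i\cdot h_i)$. If $f\ge0$, then $f=0$.
\end{theorem}

For a function $h$ on $X_0$ and a model $\varepsilon$, we write $h^\varepsilon(\gamma)=h(\gamma^{-1}x_\varepsilon)$. We write $dg$ for Haar measure on $\{\pm1\}^V$. The following lemma says that at large heights the two kinds of model have the same local statistics.

\begin{lemma}\label{lem:average}
Let $F\subset\Gamma$ be finite, and suppose that $h(x)$ depends only on $x|_F$. Fix $N_0$ with $cN_0>4|F|$. Let $\gamma\in\Gamma$ be such that $\gamma F$ contains no vertex of height at most $N_0$. Then for all sufficiently large $N$,
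\[
\int h^{\varepsilon_g}(\gamma)\,dg=\int h^{\varepsilon_{g,N}}(\gamma)\,dg.
\]
\end{lemma}

\begin{proof}
The number $h^\varepsilon(\gamma)$ depends only on $x_\varepsilon|_{\gamma F}$, and hence only on the restriction of $\varepsilon$ to
\[
E_\gamma=\{e\in E:e_+\in\gamma F\}.
\]
This set has at most $4|F|$ elements. A simple cycle made of its edges would have length at most $4|F|$ and would pass through a vertex of height greater than $N_0$, contrary to Lemma~\ref{lem:girth}. So $E_\gamma$ is a forest. Hence there is $\tau\in\{\pm1\}^V$ such that $\sigma(e)=\tau(e_-)\tau(e_+)$ for all $e\in E_\gamma$.

Let $N$ exceed the heights of all endpoints of edges in $E_\gamma$. Then $\varepsilon_{g,N}$ and $\varepsilon_{g\tau}$ agree on $E_\gamma$, and so $h^{\varepsilon_{g,N}}(\gamma)=h^{\varepsilon_{g\tau}}(\gamma)$ for all $g$. The result follows because $g\mapsto g\tau$ preserves Haar measure.
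\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coboundary}]
Each $x_{\varepsilon_{g,N}}$ has finite support, and $\Gamma$ is infinite, so the zero configuration belongs to $X_0$. Subtracting constants from the $h_i$ does not change $f$, so we may assume that each $h_i$ vanishes at the zero configuration. By compactness there is a finite $F\subset\Gamma$ such that each $h_i(x)$ depends only on $x|_F$. For every model $\varepsilon$,
\begin{equation}\label{eq:div}
f^\varepsilon(\gamma)=\sum_i\big(h_i^\varepsilon(\gamma)-h_i^\varepsilon(\gamma\gamma_i)\big).
\end{equation}

\emph{Frustrated models.} If $\varepsilon$ is frustrated, then each $h_i^\varepsilon$ has finite support. Summing \eqref{eq:div} over $\Gamma$ gives $\sum_\gamma f^\varepsilon(\gamma)=0$. Since $f\ge0$, we deduce that $f^\varepsilon=0$.

\emph{Balanced models.} Fix $N_0$ with $cN_0>4|F|$. Let $K$ be the set of $\gamma\in\Gamma$ such that $\gamma F$ contains a vertex of height at most $N_0$; it is finite. Let $\Lambda\subset\Gamma$ be any finite set that contains $K$ and every $K\gamma_i^{-1}$. Summing \eqref{eq:div} over $\Lambda$ gives
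\begin{equation}\label{eq:flux}
\sum_{\gamma\in\Lambda}f^\varepsilon(\gamma)=\sum_i\Big(\sum_{\gamma\in\Lambda\setminus\Lambda\gamma_i}h_i^\varepsilon(\gamma)-\sum_{\gamma\in\Lambda\gamma_i\setminus\Lambda}h_i^\varepsilon(\gamma)\Big)
\end{equation}
for every model $\varepsilon$. Since $K\subset\Lambda\cap\Lambda\gamma_i$, none of the finitely many $\gamma$ on the right-hand side belongs to $K$. So Lemma~\ref{lem:average} applies to every term there. For large $N$ we obtain
\[
\int\sum_{\gamma\in\Lambda}f^{\varepsilon_g}(\gamma)\,dg=\int\sum_{\gamma\in\Lambda}f^{\varepsilon_{g,N}}(\gamma)\,dg=0,
\]
where the last equality is the frustrated case. The integrand on the left is nonnegative and continuous in $g$, and Haar measure has full support. Hence $f^{\varepsilon_g}$ vanishes on $\Lambda$ for every $g$. Since $\Lambda$ can be taken arbitrarily large, $f^{\varepsilon_g}=0$.

So $f$ vanishes on the orbit of every $x_\varepsilon$, and these orbits are dense in $X_0$.
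\end{proof}

\section{Example: the $C^*$-algebras of \'etale groupoids}\label{sec:groupoids}

We now assemble the results of \S\S\ref{sec:graph}--\ref{sec:coboundary}. The equivalence of (1) and (2) below is essentially \cite[Lemma~23]{Nishikawa}, where it is phrased in terms of the universal Roe algebra. The new assertion is that they imply (3).

\begin{theorem}\label{thm:main}
Let $B$ be a separable $C^*$-algebra. The following are equivalent.
\begin{enumerate}
\item $B$ embeds in $C_r^*(G)$ for some second-countable locally compact Hausdorff \'etale groupoid $G$.
\item $B$ embeds in a $C^*$-algebra generated by countably many partial permutations of a countable set.
\item $B$ embeds in $C(X)\rtimes_r\Gamma$ for some free action of a finitely generated group $\Gamma$ on the Cantor set $X$ that satisfies the coboundary condition \eqref{C}.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(1) implies (2).} Let $D$ be a countable dense subset of $G^{(0)}$. Then $J=s^{-1}(D)$ is countable, and the regular representation $\pi$ of $C_r^*(G)$ on $\ell^2(J)$ is faithful. Choose countably many functions $f\in C_c(G)$, each supported in an open bisection, whose span is dense in $C_r^*(G)$.

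If $f$ is supported in the bisection $U$, then $\pi(f)$ is the product of a bounded diagonal operator with the partial permutation given by left multiplication by $U$. A bounded diagonal operator is a norm limit of linear combinations of diagonal projections, and diagonal projections are partial permutations. So countably many partial permutations generate a $C^*$-algebra that contains $\pi(C_r^*(G))$.

\emph{(2) implies (3).} By Lemma~\ref{lem:two} and Theorem~\ref{thm:corner}, $B$ embeds in $C(X_0)\rtimes_r\Gamma$, with $\Gamma$ and $X_0$ as constructed above. It remains to make the action free.

By \cite{HM}, every countably infinite group acts freely on a Cantor set $Z$ preserving a Borel probability measure $\mu$. Since the orbits are infinite, $\mu$ has no atoms. So its support is again a Cantor set, and we may assume that $\mu$ has full support. Let $X=X_0\times Z$. This is a Cantor set on which the diagonal action is free, and $C(X_0)\rtimes_r\Gamma$ embeds in $C(X)\rtimes_r\Gamma$.

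Suppose that $f=\sum_i(h_i-\gamma_i\cdot h_i)$ is nonnegative, where $h_i\in C(X,\Z)$. For $h\in C(X,\Z)$, the function $\bar h(x)=\int h(x,z)\,d\mu(z)$ is locally constant on $X_0$. Invariance of $\mu$ gives $\bar f=\sum_i(\bar h_i-\gamma_i\cdot\bar h_i)$. So $\bar f=0$ by Theorem~\ref{thm:coboundary}. Since $f\ge0$ and $\mu$ has full support, $f=0$. Thus \eqref{C} holds.

\emph{(3) implies (1).} Take $G$ to be the transformation groupoid.
\end{proof}

\begin{remark}
The only property of $\Gamma$ used in \S\S\ref{sec:ghost}--\ref{sec:coboundary} is the conclusion of Proposition~\ref{prop:group}. So any countable group that contains $\Gamma$ also has a free action on the Cantor set that satisfies \eqref{C} and whose reduced crossed product contains $B$.
\end{remark}

\section{Application: stable finiteness of crossed products and Cuntz--Nica--Pimsner algebras}\label{sec:application}

For a minimal action, \eqref{C} implies that the reduced crossed product is stably finite \cite[Corollary~6.6]{RS}. Without minimality we have the following.

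\begin{corollary}\label{cor:O2}
There is a free action of a finitely generated group $\Gamma$ on the Cantor set $X$ that satisfies \eqref{C}, and hence is completely non-paradoxical, such that $C(X)\rtimes_r\Gamma$ contains copies of every separable exact $C^*$-algebra and of the full group $C^*$-algebra $C^*(\mathbb F_2)$. In particular, $C(X)\rtimes_r\Gamma$ contains a nonzero properly infinite projection.
\end{corollary}

\begin{proof}
The maps $n\mapsto2n$ and $n\mapsto2n-1$ of $\Z_+$ give partial permutations that generate $\OO_2$. The representations of $\mathbb F_2$ that factor through finite quotients are dense in its unitary dual \cite{LS}. So the direct sum of the regular representations of the finite quotients is faithful on $C^*(\mathbb F_2)$, which is therefore generated by two permutations of a countable set. Thus Theorem~\ref{thm:main} applies to $\OO_2\oplus C^*(\mathbb F_2)$. Every separable exact $C^*$-algebra embeds in $\OO_2$ by Kirchberg's theorem \cite[Theorem~2.8]{KP}.
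\end{proof}

We turn to product systems in the sense of Fowler \cite{Fowler}. Let $\mathbf X$ be a product system over $\N^k$ with coefficient algebra $A$, whose generating bimodules $X_1,\dots,X_k$ have faithful compact left actions. Write $[X_i]$ for the induced endomorphisms of $K_0(A)$. The rank-$k$ form of the matrix condition of \cite[\S7]{aHNS} is
\begin{equation}\label{M}\tag{M}
\Big(\sum_{i=1}^k\operatorname{im}(1-[X_i])\Big)\cap K_0(A)_+=\{0\}.
\end{equation}
In Corollary~\ref{cor:O2} the infinite projections came from a non-exact group. The next theorem shows that \eqref{M} can fail to detect infinite projections even for $\N^3$.

\begin{theorem}\label{thm:rank3}
There are a compact metrisable totally disconnected space $\Omega$ and product systems $\mathbf X$ and $\mathbf X'$ over $\N^3$ with coefficient algebra $C(\Omega)$ such that
\begin{enumerate}
\item $\mathbf X$ and $\mathbf X'$ have the same generating bimodules, which have faithful compact left actions and satisfy \eqref{M};
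\item $\NO_{\mathbf X}$ embeds in an AF algebra; and
\item $M_2(\NO_{\mathbf X'})$ contains an infinite projection.
\end{enumerate}
\end{theorem}

The example uses the fact that a chain recurrent homeomorphism may have a continuous Lyapunov function even though it has no locally constant one; this is the difference between chain recurrence and Auslander's generalised recurrence \cite{Auslander}. We realise such a function as the trace of a projection.

Let $C$ be the middle-thirds Cantor set, and let $\kappa\colon C\to[0,1]$ be the Cantor function. Put $Y=\{0,1\}\times C$. Let $R\subset Y\times Y$ consist of the pairs $((i,t),(i,t'))$ with $\kappa(t)=\kappa(t')$, together with the two \emph{exceptional pairs}
\[
((0,1),(1,1))\quad\text{and}\quad((1,0),(0,0)).
\]
Then $R$ is closed and contains the diagonal. Let $\Omega$ be the set of $z\in Y^\Z$ such that $(z_m,z_n)\in R$ whenever $m<n$, and such that $z_n\ne z_{n+1}$ for at most one $n$. This set is closed, and is invariant under the shift $(Tz)_n=z_{n+1}$.

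\begin{lemma}\label{lem:recurrent}
If $h\in C(\Omega,\Z)$ and $h-h\circ T\ge0$, then $h=h\circ T$.
\end{lemma}

\begin{proof}
Put $f=h-h\circ T$. For $y\in Y$, let $\Phi(y)$ be the value of $h$ at the constant sequence $y$. If $z\in\Omega$ is equal to $y$ far to the left and to $y'$ far to the right, then
\begin{equation}\label{eq:telescope}
\sum_{n\in\Z}f(T^nz)=\Phi(y)-\Phi(y').
\end{equation}
So $\Phi(y)\ge\Phi(y')$ for all $(y,y')\in R$. The non-exceptional pairs form a symmetric relation, so each $\Phi(i,\cdot)$ factors through the quotient map $\kappa$. A continuous integer-valued function on $[0,1]$ is constant, so $\Phi(i,\cdot)$ is a constant $\Phi_i$. The exceptional pairs give $\Phi_0\ge\Phi_1\ge\Phi_0$. Hence $\Phi$ is constant, and \eqref{eq:telescope} gives $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank3}]
Let $\theta\colon\Omega\to\R$ be continuous and $T$-invariant. Let $B_\theta$ be the universal $C^*$-algebra generated by a unital central copy of $C(\Omega)$ and unitaries $u,v$ such that $vu=e^{2\pi i\theta}uv$. It has an automorphism $\tau$ that fixes $u$ and $v$ and satisfies $\tau(f)=f\circ T$. Let $w$ be the unitary that implements $\tau$ in $B_\theta\rtimes_\tau\Z$.

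The subspaces $u^{m_1}v^{m_2}w^{m_3}C(\Omega)$, for $m\in\N^3$, form a product system $\mathbf X^\theta$ with inner products $\langle x,y\rangle=x^*y$. A nondegenerate Cuntz--Pimsner covariant representation of $\mathbf X^\theta$ sends $u,v,w$ to unitaries that satisfy the defining relations of $B_\theta\rtimes_\tau\Z$. Hence $\NO_{\mathbf X^\theta}\cong B_\theta\rtimes_\tau\Z$.

\emph{Proof of (1).} Whatever $\theta$ is, $X_1$ and $X_2$ are copies of the identity bimodule, and $X_3$ is the bimodule of the automorphism $f\mapsto f\circ T$. So on $K_0(C(\Omega))=C(\Omega,\Z)$ we have $[X_1]=[X_2]=1$, and $\operatorname{im}(1-[X_3])$ consists of the functions $h-h\circ T$. Thus \eqref{M} follows from Lemma~\ref{lem:recurrent}.

\emph{Proof of (2).} Take $\mathbf X=\mathbf X^0$. Then $\NO_{\mathbf X}\cong(C(\Omega)\rtimes\Z)\otimes C(\mathbb T^2)$. Brown's theorem \cite[Theorem~0.2]{Brown} says that the crossed product of an AF algebra by $\Z$ is AF-embeddable if no nonzero positive element of $K_0$ is a coboundary. So the first factor is AF-embeddable by Lemma~\ref{lem:recurrent}. The second factor embeds in a commutative AF algebra.

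\emph{Proof of (3).} Fix irrational numbers $0<\alpha<\frac12<\beta<1$. For $z\in\Omega$ with $z_0=(i,t)$, put
\[
\theta(z)=\alpha+(\beta-\alpha)\kappa(t)\quad\text{and}\quad q(z)=i.
\]
Both functions are continuous, and $\theta$ is $T$-invariant by the definition of $R$. Take $\mathbf X'=\mathbf X^\theta$.

Rieffel's projection of trace $\theta$ in a rotation algebra \cite[Theorem~1.1]{Rieffel81} has the form $gv^*+f+vg$, where $f$ and $g$ are functions of $u$. The function $f$ is piecewise linear, with two ramps whose common width may be any number less than $\min(\theta,1-\theta)$. Fix a width less than $\min(\alpha,1-\beta)$. Then $f$ and $g$ are jointly continuous functions of $\theta\in[\alpha,\beta]$ and $u$. So the same formula defines a projection $e\in C^*(\theta,u,v)\subset B_\theta$, and $\tau(e)=e$. Put
\[
Q=\big((1-q)+qe\big)\oplus qe\in M_2(B_\theta).
\]

The functions $q$ and $\tau(q)$ differ only at the two points $z^+$ and $z^-$ for which $(z_0,z_1)$ is, respectively, the first or the second exceptional pair. These points are isolated, and $\theta(z^+)=\beta$ and $\theta(z^-)=\alpha$. So the irrational rotation algebras $A_\beta$ and $A_\alpha$ are direct summands of $B_\theta$, and $Q$ agrees with $\tau(Q)$ in the complementary summand. In the other two summands we have:
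\begin{itemize}
\item over $A_\beta$, $Q=1\oplus0$ has trace $1$, and $\tau(Q)=e\oplus e$ has trace $2\beta>1$;
\item over $A_\alpha$, $Q=e\oplus e$ has trace $2\alpha<1$, and $\tau(Q)=1\oplus0$ has trace $1$.
\end{itemize}
Projections in matrices over an irrational rotation algebra are compared by their traces \cite{Rieffel83}. Hence $Q$ is equivalent to a proper subprojection of $\tau(Q)$. In $M_2(B_\theta\rtimes_\tau\Z)$, the projection $\tau(Q)=wQw^*$ is equivalent to $Q$. So $Q$ is infinite.
\end{proof}

\begin{remark}
The system $\mathbf X'$ satisfies the analogues of all the hypotheses of \cite[Theorem~7.5]{aHNS}. Let $H$ be the union of the orbits of $z^+$ and $z^-$. The corresponding ideal of $\NO_{\mathbf X'}$ is $(A_\beta\oplus A_\alpha)\otimes\mathcal K$, which is stably finite. The classes that come from $C_c(H,\Z)$ are the pairs $(m[1],n[1])$. Such a class is positive only if $m,n\ge0$, which is the positivity hypothesis (P) of that theorem.

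The quotient is a $C([\alpha,\beta])$-algebra whose fibre at $t$ is $(C(\Omega_t)\rtimes\Z)\otimes A_t$, where $\Omega_t=\theta^{-1}(t)\setminus H$. On $\Omega_t$ only non-exceptional pairs occur, and these form a symmetric relation. So \eqref{eq:telescope} gives the coboundary condition there, and $C(\Omega_t)\rtimes\Z$ is AF-embeddable by Brown's theorem. Hence every fibre is stably finite, and so is the quotient.
\end{remark}

\appendix
\section{}\label{sec:appendix}

Here we prove the three results stated in \S\ref{sec:graph}.

\subsection{Proofs of Lemmas~\ref{lem:two} and~\ref{lem:girth}}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Let $\psi_0,\psi_1,\dots$ be partial bijections of a nonempty countable set $J$ whose partial permutations $w_0,w_1,\dots$ generate $B$. On $I=J\times\N$, define
\[
\varphi_1(j,n)=(j,n+1)\quad\text{and}\quad\varphi_2(j,n)=(\psi_n(j),n).
\]
Then $e\coloneqq v_1^*v_1-v_1v_1^*$ is the projection onto $\ell^2(J\times\{0\})$, and $e(v_1^*)^nv_2v_1^ne$ is a copy of $w_n$ on that subspace. So $B$ embeds in $C^*(v_1,v_2)$.

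It remains to identify $I$ with $\Z_+$ so that $\varphi_1$ and $\varphi_2$ are graded. Join each $x\in I$ to $\varphi_1(x)$, and to $\varphi_2(x)$ when this is defined. Also join consecutive terms of some enumeration of $I$. This gives an infinite connected graph of degree at most $6$.

We renumber its vertices by breadth-first search. Give one vertex the number $1$. Then, for $m=1,2,\dots$ in turn, give the next unused numbers to the unnumbered neighbours of vertex $m$. Since the graph is infinite and connected, this produces a bijection with $\Z_+$. After step $m$, at most $1+6m$ numbers have been used. So adjacent vertices $m$ and $n$ satisfy $n\le8m$, and by symmetry $m\le8n$. Hence $|\ell(m)-\ell(n)|\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:girth}]
Let $M\ge2$ bound the operator norms of the seven letters and their inverses. Consider a cycle of length $d$ through a vertex of height $k$, and let $k'$ be the least height that it attains. Then $k\le k'+d$.

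For each letter, each vertex emits and receives at most one edge with that letter. So the letters along the cycle, inverted for edges traversed backwards, form a nonempty reduced word. Their product $x\in\SL_2(\Z)$, taken from right to left, is therefore not the identity.

Reduce the second coordinate of each vertex on the cycle modulo $p^{k'}$. Each edge then acts as left multiplication by its letter. Since the cycle is closed, $x\equiv1$ modulo $p^{k'}$. So some entry of $x-1$ has absolute value at least $p^{k'}$, and
\[
2^{k'}\le\|x-1\|\le2M^d\le M^{2d}.
\]
Thus $k\le(1+2\log_2M)d$, and we can take $c=(1+2\log_2M)^{-1}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:group}}

Theorem~\ref{thm:Osajda} applies to disjoint finite graphs, whereas $\Theta$ is infinite and connected. So we cover $\Theta$ by two families of disjoint finite subgraphs, label each family, and superimpose the labellings.

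Put $C_2=3C_1$ and $\lambda=c/(12C_2)$, so that $\lambda\le1/12$. Fix an integer $D\ge2$ with $cD^2\ge2C_2$. None of these constants depends on $k_0$. Suppose that $\lambda ck_0\ge2$; in particular, $ck_0\ge24$. For $j\ge0$, let $R_j=D^jk_0$, and let $\Theta_j$ be the subgraph of $\Theta$ induced by the vertices with heights in $[R_j,R_{j+2})$.

\begin{lemma}\label{lem:blocks}
Each $\Theta_j$ is finite and connected, and satisfies
\[
cR_j\le\girth\Theta_j\le C_2R_j\quad\text{and}\quad\diam\Theta_j\le(C_1+8)D^2R_j.
\]
Every path in $\Theta$ of length at most $R_j/2$ that starts at a height in $[R_j,R_{j+1})$ lies in $\Theta_j$ or in $\Theta_{j-1}$.
\end{lemma}

\begin{proof}
The lower bound on the girth follows from Lemma~\ref{lem:girth}. A fibre of height $R_j$ contains a finite $4$-regular graph of diameter at most $C_1R_j$. So it contains a cycle of length at most $2C_1R_j+1\le C_2R_j$.

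Let $k=R_{j+2}-1$. Every vertex emits a $t_3$-edge, which raises the height by one. So every vertex of $\Theta_j$ is within distance $R_{j+2}$ of a vertex of height $k$. The $t_4$-edges and $t_5$-edges give bijections between fibres of equal height. Following them backwards leads from any vertex of height $k$ to the fibre over $8^{k-k_0}$ in at most $3k+3=3R_{j+2}$ steps. That fibre has diameter at most $C_1k$. So $\Theta_j$ is connected, and has diameter at most $(2+6+C_1)R_{j+2}$.

Now consider a path as in the last statement. If it never goes below height $R_j$, then its heights are less than $R_{j+1}+R_j/2\le R_{j+2}$, so it lies in $\Theta_j$. Otherwise $j\ge1$, and its heights lie in $[R_j/2,3R_j/2)\subset[R_{j-1},R_{j+1})$, so it lies in $\Theta_{j-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:group}]
Consecutive graphs $\Theta_j$ overlap, so $\Theta$ is connected. For $i\in\{0,1\}$, the graphs $\Theta_j$ with $j\equiv i\pmod2$ are disjoint; we call them the $i$th \emph{family}. By Lemma~\ref{lem:blocks}, the ratios of diameter to girth are bounded. Also
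\[
\lambda\girth\Theta_j\ge\lambda ck_0\ge2\quad\text{and}\quad\girth\Theta_{j+2}\ge cD^2R_j\ge2\girth\Theta_j.
\]
So each family satisfies the hypotheses of Theorem~\ref{thm:Osajda}. Let $m_i$ be the resulting labelling of the $i$th family. Extend it to $\Theta$ by giving all other edges a new symbol $*$, with $\bar*=*$.

Every edge lies in some $\Theta_j$, so $m=(m_0,m_1)$ never takes the value $(*,*)$. It is therefore a labelling of $\Theta$ by a finite set $\Sigma$ with a fixed-point-free involution. By Lemma~\ref{lem:blocks}, every path of length two lies in some $\Theta_j$, so $m$ is reduced.

We check the hypothesis of Theorem~\ref{thm:GS}. Let $q$ be a subpath of a simple cycle of length at most $6|q|$, and let $q'$ be a path with the same label. Let $j$ be such that $q$ starts at a height in $[R_j,R_{j+1})$. Lemma~\ref{lem:girth} gives $6|q|\ge cR_j$. Put $d=\lceil cR_j/12\rceil$. Since $cR_j\ge24$, we have $d\le cR_j/6$, so $d\le|q|$ and $d\le R_j/2$.

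Let $q_0$ and $q_0'$ be the initial segments of $q$ and $q'$ of length $d$. By Lemma~\ref{lem:blocks}, $q_0$ lies in $\Theta_l$ for some $l\in\{j-1,j\}$, and
\[
\lambda\girth\Theta_l\le\lambda C_2R_j=cR_j/12\le d.
\]
Let $i$ be the parity of $l$. The $m_i$-label of $q_0$ does not involve $*$, so neither does that of $q_0'$. Hence $q_0'$ lies in the $i$th family, and Theorem~\ref{thm:Osajda} gives $q_0'=q_0$. So $q$ and $q'$ have the same initial vertex and the same label. Since $m$ is reduced, $q=q'$.

Theorem~\ref{thm:GS} now gives a group $\Gamma$ generated by $\Sigma$ and an injection $\iota\colon V\to\Gamma$. If $v$ and $v'$ are adjacent, then $\iota(v)^{-1}\iota(v')$ is the label of the edge between them, read from $v$ to $v'$. So we can take $S$ to be the image of $\Sigma$ in $\Gamma$.
\end{proof}

\end{document}
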